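\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\Cinfc}{\mathcal{C}^\infty_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\bf The optimal logarithmic scale for strictly hyperbolic systems
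with generalised coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sharp growth condition under which strictly hyperbolic
pseudodifferential systems, and more generally diagonalisable systems with
constant multiplicities, are well posed in the Colombeau algebra. The
condition involves only first derivatives of the principal symbol in $(t,x)$.
For an $m\times m$ differential system with bounded principal coefficients
$A_\eps$, zero order term $B_\eps$ and eigenvalue gap $\delta_\eps$, it
requires that
$\delta_\eps^{-m}\|\nabla_{t,x}A_\eps\|_{L^1L^\infty}
+\delta_\eps^{1-m}\|B_\eps\|_{L^1L^\infty}=O(\log(1/\eps))$.
If this bound is relaxed in any one of its terms, there are systems without
generalised solutions. We also obtain the sharp logarithmic condition for
regularity. The proof rests on an energy estimate for Lipschitz coefficients
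whose growth rate depends optimally on the gap and on the norms of the
eigenprojections. Its symmetriser is built by doubling the space variable and
needs no G\r{a}rding inequality.\\

AMS 2020 MSC: 35L45, 46F30; 35S10, 35B65.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{CP}
\p_tu=K(t,x,D_x)u+f,\qquad u|_{t=0}=g,
\end{equation}
on $[-T,T]\times\R^n$, where $K$ is an $m\times m$ matrix of first order
pseudodifferential operators with generalised symbols in the sense of
Colombeau. Such a symbol is represented by a net $(K_\eps)_\eps$ of smooth
symbols, typically obtained by regularising singular coefficients. The question
is how fast $K_\eps$ may degenerate as $\eps\to0$.

Garetto and Oberguggenberger \cite[Theorem 3.1]{GO} proved existence,
uniqueness and regularity of generalised solutions in the strictly hyperbolic
case. They assume that every symbol seminorm of $K_\eps$, and the inverse of the
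gap between the eigenvalues, is $O(\log^p(1/\eps))$ for every $p>0$. Our aim is
to replace this hypothesis by the optimal one. Write $K_\eps=iA_\eps+B_\eps$
with $A_\eps$ homogeneous of degree one in $\xi$. Let $M_\eps$ bound the size of
$A_\eps$, let $\delta_\eps|\xi|$ be a lower bound for the gap, and let
$\kappa_\eps$ bound the eigenprojections. We prove in Theorem \ref{theo_CP} that
\eqref{CP} is well posed as soon as
\begin{equation}\label{main_cond}
\frac{\kappa_\eps}{\delta_\eps}\int_{-T}^T\Bigl([\p_tA_\eps]
+M_\eps[\nabla_xA_\eps]+\delta_\eps\|B_\eps\|\Bigr)\,dt=O(\log(1/\eps)).
\end{equation}
Here $[\,\cdot\,]$ is a supremum over $x$ and $|\xi|=1$ involving finitely many
$\xi$-derivatives, and $\|B_\eps\|$ is the operator norm on $L^2$. All the
remaining seminorms may grow like arbitrary powers of $1/\eps$, and constant
multiplicities are allowed. One can always take
$\kappa_\eps=(2M_\eps/\delta_\eps)^{m-1}$, which gives the condition in the
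abstract. For symbols of slow scale type, regular data produce regular solutions
if, in addition, $\int[\nabla_xA_\eps]\,dt=o(\log(1/\eps))$.

A second goal is to show that these conditions cannot be improved. For every
$m\ge2$, every admissible choice of the nets $M_\eps,\delta_\eps,\kappa_\eps$
and each of the three terms in \eqref{main_cond}, any larger bound allows a
system without solutions (Theorem \ref{theo_opt}). In the regularity statement,
$o$ cannot be replaced by $O$. The necessity refers to the class of all systems
obeying given bounds. A particular system, for instance a symmetric one, may be
well posed under weaker conditions.

We now compare these results with earlier work. For symmetric systems, log-type
bounds on first derivatives and on the zero order term are sufficient by the
work of Lafon and Oberguggenberger \cite{LO,O}. H\"ormann and Spreitzer
\cite{HS} obtained the version with $L^1$-norms in time, and wave equations were
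reduced to this case in \cite{HHSS}. For scalar pseudodifferential equations,
H\"ormann \cite{H} requires log-type bounds on a number of $x$-derivatives that
increases with the dimension. It is known that logarithmic conditions cannot
simply be omitted; see \cite{O} and the discussion in \cite{H}. The logarithmic
slow scale of \cite{GO} is also the setting of \cite{Gl}. Very weak solutions of
systems with multiplicities are studied in \cite{GR,GS}, for coefficients
depending on time only or under structural assumptions.

On the classical side, $L^2$-estimates for Lipschitz coefficients follow from
the paradifferential calculus \cite{Me08}; see \cite{Me14} for symmetrisers of
limited smoothness and \cite{CDFM} for log-Lipschitz coefficients. When
$M_\eps$ and $1/\delta_\eps$ are bounded, sufficiency of log-type Lipschitz
bounds can be extracted from that theory. The difficulty is the dependence on
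$M,\delta,\kappa$. In a symbolic calculus, each $\xi$-derivative of the
symmetriser costs a further factor $M/\delta$, and the comparison of the energy
with the $L^2$-norm costs powers of $\kappa$. The estimate of Theorem
\ref{theo_energy} avoids these losses. To our knowledge it is new even for a
single system with smooth coefficients. The exponent $m$ of the gap corresponds
to the Gevrey index $1+1/m$ for weakly hyperbolic systems that are Lipschitz in
time \cite{Yu}; see also \cite{CNR}.

Our symmetriser is a quantisation of the usual symbol $\sum_jP_j^*P_j$. We freeze
the eigenprojections $P_j$ at a point $x$, apply them as Fourier multipliers in a
second variable $y$, and integrate against a weight in $x-y$. The idea of a
positive quantisation on dyadic blocks is present in M\'etivier's wave packet
energy \cite{Me14}, and the doubling of variables is borrowed from Kru\v{z}kov
\cite{Kr}. Unlike the window of a wave packet transform, our weight is applied
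after the multiplier, and its width at frequency $\xi$ is $M/(\delta|\xi|)$.
Bronshtein's theorem \cite{Br,PR} shows that this is the right width. The
counterexamples use the resonance mechanism of Colombini, De Giorgi and Spagnolo
\cite{CDS}.

Section 1 fixes the notation and states two auxiliary lemmas. In Section 2 we
construct the symmetriser and derive the energy estimates. Section 3 contains the
well-posedness theorem and Section 4 its optimality. Higher order equations are
treated in Section 5, and applications in Section 6. The auxiliary lemmas are
proved in the Appendix.

\section{Basic notions}

Throughout, $\|\cdot\|$ is the $L^2$-norm or the operator norm on $L^2$,
$\|\cdot\|_l$ is the norm of $H^l(\R^n)$, and $|\cdot|$ is the operator norm on
matrices. Unless stated otherwise, constants $C$ depend only on $m$ and $n$, and
constants $C_l$ only on $m,n,l$. We put
\[
N_0=3n+5,\qquad N=N_0+m.
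\]

\subsection{Colombeau theory}

We use the terminology of \cite{GO}. A net of numbers is \emph{moderate} if it is
$O(\eps^{-q})$ for some $q$, of \emph{slow scale} if it is $O(\eps^{-q})$ for
every $q>0$, and \emph{negligible} if it is $O(\eps^q)$ for every $q$. A positive
net is \emph{strictly nonzero} if its inverse is moderate. A net in a locally
convex space $E$ is moderate, of slow scale or negligible if each of its
seminorms is. The space $\G_E$ consists of the moderate nets modulo the
negligible ones. An element of $\G_E$ is \emph{regular} if all seminorms of a
representative are $O(\eps^{-q})$ with one and the same $q$.

We write $\G_{2,2}$ for $\G_E$ with $E=H^\infty$, and $\G^\infty_{2,2}$ for its
regular elements. We write $\G_{\rm b}$ when $E$ is the space of smooth functions
with bounded derivatives of all orders. We put $\Omega_T=(-T,T)\times\R^n$. By
Sobolev embedding in $t$, the norms in $\G_{2,2}(\Omega_T)$ may equivalently be
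taken to be $\sup_t\|\p_t^ju(t)\|_l$. Operators with symbols in
$\G_{\Cinf([-T,T],S^1)}$ act on $\G_{2,2}(\Omega_T)$, where $S^1=S^1_{1,0}$ is
defined by estimates uniform in $x$.

\subsection{Homogeneous symbols}

A \emph{homogeneous symbol} is a smooth matrix function $a(x,\xi)$ on
$\R^n\times(\R^n\setminus0)$, positively homogeneous of degree one in $\xi$, with
all derivatives bounded on $|\xi|=1$. If it also depends on $t$, we require the
same of the $t$-derivatives. We set
\[
[a]=\max_{|\alpha|\le N}\ \sup_{x\in\R^n,\,|\xi|=1}|\p_\xi^\alpha a(x,\xi)|,
\qquad[\nabla_xa]=\sum_{\nu=1}^n[\p_{x_\nu}a].
\]
For $a=\sum a_\nu(x)\xi_\nu$, the norm $[a]$ is equivalent to
$\max\|a_\nu\|_{L^\infty}$. Multiply $a$ by a cut-off function supported in
$1/2<|\xi|<2$ and equal to one on the unit sphere, and expand the product in a
Fourier series on $(-\pi,\pi)^n$. Since $N\ge n+1$, we obtain
\begin{equation}\label{expansion}
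\begin{gathered}
a(x,\xi)=\sum_{q\in\Z^n}a_q(x)e_q(\xi),\qquad
e_q(\xi)=|\xi|e^{iq\cdot\xi/|\xi|},\\
\sum_q\|a_q\|_{L^\infty}\le C[a],\qquad
\sum_q\|\nabla a_q\|_{L^\infty}\le C[\nabla_xa].
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{bounded}
\|a(x,D_x)u\|\le C[a]\,\|\nabla u\|.
\end{equation}

Fix real functions $\varphi\in\Cinfc(1/2<|\xi|<2)$ and
$\psi\in\Cinfc(1/4<|\xi|<4)$ such that $\psi=1$ on the support of $\varphi$ and
$\sum_{k\in\Z}\varphi(2^{-k}\xi)^2=1$ for $\xi\ne0$. Put
$\varphi_k=\varphi(2^{-k}\cdot)$ and $\psi_k=\psi(2^{-k}\cdot)$. The next lemma is
a standard consequence of Calder\'on's commutator theorem; compare
\cite[Section 2]{Me14}.

\begin{lemma}\label{lem_comm}
If $a$ is a homogeneous symbol and $u\in H^1$, then
\[
\sum_{k\in\Z}\|\varphi_k(D)a(x,D)u-a(x,D)\varphi_k(D)u\|^2
\le C[\nabla_xa]^2\|u\|^2.
\]
\end{lemma}

We shall also use the following consequence of Taylor's formula. If $F$ is smooth
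on the closed ball of radius $R$ about $z_0$ and $|\alpha|\le L$, then, with
suprema taken over the ball,
\begin{equation}\label{interp}
R^{|\alpha|}|\p^\alpha F(z_0)|\le
C_L\Bigl(\sup|F|+R^L\max_{|\beta|=L}\sup|\p^\beta F|\Bigr).
\end{equation}

\subsection{Weighted norms}

Let $\phi\ne0$ be a Schwartz function whose Fourier transform is supported in
$|\xi|\le1/2$. Let $w_1$ be the multiple of $\lara{\cdot}^{-2n-4}*|\phi|^2$ with
integral one. Then $w_1(z)$ is comparable to $\lara{z}^{-2n-4}$, and $\hat w_1$ is
supported in the unit ball. Given $\mu>0$, we put $w(z)=\mu^nw_1(\mu z)$ and
\[
\|v\|_{(x)}^2=\int w(x-y)|v(y)|^2\,dy,\qquad
|b|_\mu=\max_{|\alpha|\le N_0}\mu^{|\alpha|}\sup_\xi|\p^\alpha b(\xi)|.
\]
For a scalar $b\in\Cinfc(\R^n)$ with inverse Fourier transform $\check b$, we
define
\[
Q_x[b](v,v')=\int_0^1\!\!\iint w\bigl(x-\theta y-(1-\theta)y'\bigr)\,
\check b(y-y')\,v(y')\cdot\overline{v'(y)}\,dy'\,dy\,d\theta.
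\]

\begin{lemma}\label{lem_weight}
Let $b\in\Cinfc(\R^n)$ and $v,v'\in L^2$. Uniformly in $\mu>0$ and $x\in\R^n$,
\begin{itemize}
\item[(i)] $\|b(D)v\|_{(x)}\le C|b|_\mu\|v\|_{(x)}$, where $b$ may be matrix
valued;
\item[(ii)] $|Q_x[b](v,v')|\le C|b|_\mu\|v\|_{(x)}\|v'\|_{(x)}$.
\end{itemize}
\end{lemma}

\section{The symmetriser and the energy estimates}

In this section there is no parameter $\eps$. The time variable ranges over a
compact interval $J$ containing $0$.

\subsection{Eigenvalues and eigenprojections}

\begin{definition}\label{def_type}
Let $0<\delta\le M$ and $\kappa\ge1$. An $m\times m$ homogeneous symbol
$A(t,x,\xi)$ is \emph{of type $(M,\delta,\kappa)$} if $[A(t)]\le M$ for all $t$
and there is an integer $r$ with the following property. At every point with
$\xi\ne0$, the matrix $A$ is diagonalisable with $r$ distinct real eigenvalues
$\lambda_1<\dots<\lambda_r$ and eigenprojections $P_1,\dots,P_r$, and
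\[
\lambda_{j+1}-\lambda_j\ge\delta|\xi|,\qquad|P_j|\le\kappa.
\]
We write $\rho=M/\delta$.
\end{definition}

Strict hyperbolicity is the case $r=m$. Lagrange's formula
$P_j=\prod_{h\ne j}(A-\lambda_h)/(\lambda_j-\lambda_h)$ shows that one can always
take
\begin{equation}\label{kappa}
\kappa\le(2\rho)^{r-1}\le(2\rho)^{m-1}.
\end{equation}
The multiplicities $\tr P_j$ are locally constant, and $\lambda_j$ and $P_j$ are
smooth. Let $\p$ be one of $\p_t,\p_{x_1},\dots,\p_{x_n}$. Differentiating
$AP_j=\lambda_jP_j$ and the contour integral for $P_j$ gives
\begin{equation}\label{perturb}
\p\lambda_j=\frac{\tr(P_j\,\p A)}{\tr P_j},\qquad
\p P_j=\sum_{h=1}^rG^\p_{jh}P_h,
\end{equation}
where
\[
G^\p_{jh}=\frac{P_j\,\p A}{\lambda_j-\lambda_h}\quad(h\ne j),\qquad
G^\p_{jj}=\sum_{h\ne j}\frac{P_h\,\p A}{\lambda_j-\lambda_h}.
\]
For $\xi$-derivatives these formulae would lose a factor $\kappa$ at each step.
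We use instead Bronshtein's theorem, in the form of \cite[Theorem 2.2]{PR}.
Suppose that a monic polynomial of degree $m$ has only real roots, and that its
coefficients are bounded in $\mathcal C^m$ on a ball. Then its continuous roots
are Lipschitz on each smaller concentric ball, with a constant depending only on
$m$, the two balls and the bound.

\begin{lemma}\label{lem_eigen}
If $A$ is of type $(M,\delta,\kappa)$ and $1\le|\alpha|\le N$, then
\[
|\p_\xi^\alpha P_j|\le C\kappa\rho^{|\alpha|}|\xi|^{-|\alpha|},\qquad
|\p_\xi^\alpha\lambda_j|\le C\delta\rho^{|\alpha|}|\xi|^{1-|\alpha|}.
\]
\end{lemma}

\begin{proof}
Dividing $A$ by $M$, we may assume $M=1$. Fix $t,x$ and a unit vector $\xi_0$. By
Bronshtein's theorem, $|\lambda_h(\xi)-\lambda_h(\xi_0)|\le C_1|\xi-\xi_0|$ for
$|\xi-\xi_0|\le1/4$, where $C_1=C_1(m,n)\ge1$. Let
\[
|\xi-\xi_0|\le R:=\delta/(4C_1),\qquad|\zeta-\lambda_j(\xi_0)|=\delta/2.
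\]
For every $h$ we have $|\zeta-\lambda_h(\xi_0)|\ge\delta/2$, and the ratio
$|\zeta-\lambda_h(\xi)|/|\zeta-\lambda_h(\xi_0)|$ lies between $1/2$ and $3/2$.

Let $p(\zeta,\xi)=\det(\zeta-A(\xi))$, let $\Theta=p\,(\zeta-A)^{-1}$ be the
adjugate matrix, and put $p_0=|p(\zeta,\xi_0)|\ge(\delta/2)^m$. Since
$(\zeta-A)^{-1}=\sum_hP_h/(\zeta-\lambda_h)$, the three functions
\[
p,\qquad\delta\,\p_\zeta p,\qquad\delta\kappa^{-1}\Theta
\]
are bounded by $Cp_0$ on the ball $|\xi-\xi_0|\le R$. They are polynomials in
$\zeta$ and the entries of $A$, so their $\xi$-derivatives of order $N$ are
bounded by $C$. Moreover $R^N\le\delta^m\le Cp_0$. By \eqref{interp}, their
derivatives $\p_\xi^\alpha$ at $\xi_0$ are bounded by $C\delta^{-|\alpha|}p_0$.
Hence, at $\xi_0$,
\[
|\p_\xi^\alpha(\Theta/p)|\le C\kappa\delta^{-1-|\alpha|},\qquad
|\p_\xi^\alpha(\p_\zeta p/p)|\le C\delta^{-1-|\alpha|}.
\]
It remains to differentiate the identities
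\[
P_j(\xi)=\frac1{2\pi i}\oint\frac\Theta p\,d\zeta,\qquad
(\tr P_j)\bigl(\lambda_j(\xi)-\lambda_j(\xi_0)\bigr)
=\frac1{2\pi i}\oint\bigl(\zeta-\lambda_j(\xi_0)\bigr)\frac{\p_\zeta p}p\,d\zeta,
\]
taken over the circle $|\zeta-\lambda_j(\xi_0)|=\delta/2$, and to use homogeneity.
\end{proof}

\begin{corollary}\label{cor_symbols}
Let $k\in\Z$ and $\mu=2^k/\rho$. As functions of $\xi$, for fixed $(t,x)$,
\begin{align*}
|\psi_kP_j|_\mu&\le C\kappa,&
|\psi_kG^\p_{jh}|_\mu&\le C\kappa\delta^{-1}[\p A(t)],\\
|\p_{\xi_\nu}(\psi_k\lambda_j)|_\mu&\le CM,&
|\p_{\xi_\nu}(\psi_k\,\p\lambda_j)|_\mu&\le C\kappa\rho\,[\p A(t)].
\end{align*}
\end{corollary}

\begin{proof}
Lemma \ref{lem_eigen} and the lower bound for the gap give
\[
|\p_\xi^\alpha(\lambda_j-\lambda_h)^{-1}|
\le C\delta^{-1}\rho^{|\alpha|}|\xi|^{-1-|\alpha|}\qquad(h\ne j).
\]
Now apply Leibniz' rule to \eqref{perturb}, using $|\lambda_j|\le M|\xi|$,
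$\delta\rho=M$, $\rho\ge1$ and $N\ge N_0+1$.
\end{proof}

\subsection{Construction of the symmetriser}

\begin{proposition}\label{prop_symm}
Let $A$ be of type $(M,\delta,\kappa)$, and put
\[
\gamma_0(t)=\frac\kappa\delta\bigl([\p_tA(t)]+M[\nabla_xA(t)]\bigr).
\]
There are self-adjoint operators $S(t)$ on $L^2(\R^n)^m$ with the following
properties.
\begin{itemize}
\item[(i)] $m^{-1}\|u\|^2\le(S(t)u,u)\le C\kappa^2\|u\|^2$.
\item[(ii)] If $u\in\mathcal C^1(J,H^1)$ solves $\p_tu=iA(t,x,D_x)u+f$, then the
function $E(t)=(S(t)u(t),u(t))$ is Lipschitz and, almost everywhere,
\[
|E'|\le C\gamma_0E+C\kappa\|f\|E^{1/2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We regard $u$ as a function of $y$ and reserve $x$ for the point at which the
coefficients are frozen. Thus $P_j(t,x,D)$ and $A(t,x,D)$ are Fourier multipliers
acting in $y$. The operator in the equation is denoted by
$\mathcal A=A(t,y,D_y)$.

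\emph{Step 1: the energy.} Fix $k\in\Z$ and take the weight $w$ with
$\mu=2^k/\rho$. For functions of $(x,y)$ put
$\tn{v}^2=\int\|v(x,\cdot)\|_{(x)}^2\,dx$. If $v$ does not depend on $x$, then
$\tn v=\|v\|$. Define
\[
u_k=\varphi_k(D)u,\qquad v_j(t,x,\cdot)=(\psi_kP_j)(t,x,D)u_k,\qquad
E_k=\sum_{j=1}^r\tn{v_j}^2.
\]
We have $\sum_jv_j=u_k$. Together with Lemma \ref{lem_weight}(i) and Corollary
\ref{cor_symbols}, this gives
\begin{equation}\label{equiv}
m^{-1}\|u_k\|^2\le E_k\le C\kappa^2\|u_k\|^2.
\end{equation}
Define $S(t)$ by $(S(t)u,u)=\sum_kE_k$. Since $\sum_k\|u_k\|^2=\|u\|^2$, assertion
(i) follows.

The function $v_j$ has its spectrum in the support of $\varphi_k$, where
$\psi_k=1$. Therefore \eqref{perturb} yields
\[
(\psi_k\,\p P_j)(t,x,D)u_k=\sum_h(\psi_kG^\p_{jh})(t,x,D)v_h.
\]
By Lemma \ref{lem_weight}(i) and Corollary \ref{cor_symbols} again,
\begin{equation}\label{der_P}
\tn{(\psi_k\,\p P_j)(t,x,D)u_k}\le C\kappa\delta^{-1}[\p A]\,E_k^{1/2}.
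\end{equation}
For $\p=\p_{x_\nu}$, the left-hand side equals $\tn{\p_{x_\nu}v_j}$.

\emph{Step 2: the equation for $v_j$.} We have $\p_tu_k=i\mathcal Au_k+F_k$, where
\[
F_k=\varphi_k(D)f+i\bigl(\varphi_k(D)\mathcal A-\mathcal A\varphi_k(D)\bigr)u.
\]
By Lemma \ref{lem_comm},
\begin{equation}\label{F_k}
\sum_k\|F_k\|^2\le2\|f\|^2+C[\nabla_xA]^2\|u\|^2.
\end{equation}
Put $R_k=(\mathcal A-A(t,x,D))u_k$ and $\ell=\psi_k\lambda_j$. From
$P_jA=\lambda_jP_j$ we obtain
\begin{equation}\label{eq_v}
\p_tv_j=i\ell(t,x,D)v_j+(\psi_k\,\p_tP_j)(t,x,D)u_k
+(\psi_kP_j)(t,x,D)(iR_k+F_k).
\end{equation}
The expansion \eqref{expansion} of $A$ shows that
\[
|R_k(x,y)|\le|x-y|\sum_q\|\nabla a_q\|_{L^\infty}|e_q(D)u_k(y)|.
\]
As $\int|z|^2w(z)\,dz\le C\mu^{-2}$ and $\|e_q(D)u_k\|\le2^{k+1}\|u_k\|$, it follows
that $\tn{R_k}\le C\rho[\nabla_xA]\|u_k\|$. By \eqref{equiv}, \eqref{der_P} and
Lemma \ref{lem_weight}(i), the last two terms of \eqref{eq_v} thus have
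$\tn\cdot$-norm at most
\begin{equation}\label{errors}
C\gamma_0E_k^{1/2}+C\kappa\|F_k\|.
\end{equation}

\emph{Step 3: the principal term.} Suppress $t$ and write $v=v_j(x,\cdot)$. The
first term of \eqref{eq_v} contributes $\int I(x)\,dx$ to the derivative of
$\tn{v_j}^2$, where
\[
I(x)=2\Re\int w(x-y)\,i\bigl(\ell(x,D)v\bigr)(y)\cdot\overline{v(y)}\,dy.
\]
Since $\ell$ is real and scalar, $\ell(x,D)$ is self-adjoint, and so
\[
I(x)=i\iint\bigl(w(x-y)-w(x-y')\bigr)\check\ell(x,y-y')\,
v(y')\cdot\overline{v(y)}\,dy'\,dy.
\]
Put $\ell_\nu=\p_{\xi_\nu}\ell$, so that
$z_\nu\check\ell(x,z)=i\check\ell_\nu(x,z)$. We have
\[
w(x-y)-w(x-y')=-\sum_\nu(y-y')_\nu\,\p_{x_\nu}
\int_0^1w\bigl(x-\theta y-(1-\theta)y'\bigr)\,d\theta.
\]
With $Y_\nu(x)=Q_x[\ell_\nu](v,v)$, the product rule therefore gives
\[
I=\operatorname{div}_xY-\sum_\nu\Bigl(Q_x[\p_{x_\nu}\ell_\nu](v,v)
+Q_x[\ell_\nu](\p_{x_\nu}v,v)+Q_x[\ell_\nu](v,\p_{x_\nu}v)\Bigr).
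\]
By Lemma \ref{lem_weight}, the functions $I$, $Y_\nu$ and the terms of the sum are
integrable in $x$. Thus $Y$ and $\operatorname{div}_xY$ are integrable, and the
integral of $\operatorname{div}_xY$ vanishes. Lemma \ref{lem_weight}(ii),
Corollary \ref{cor_symbols} and \eqref{der_P} now imply
\begin{equation}\label{principal}
\Bigl|\int I\,dx\Bigr|\le C\kappa\rho[\nabla_xA]E_k
+CM\cdot\kappa\delta^{-1}[\nabla_xA]E_k\le C\gamma_0E_k.
\end{equation}

\emph{Step 4: summation.} By Lemma \ref{lem_weight}(i), the operator
$u\mapsto v_j$ depends smoothly on $t$ in the operator norm, so $E_k$ is
$\mathcal C^1$. From \eqref{errors} and \eqref{principal},
\[
|E_k'|\le C\gamma_0E_k+C\kappa\|F_k\|E_k^{1/2}.
\]
Integrate over an arbitrary subinterval of $J$ and sum over $k$. Assertion (ii)
follows from the Cauchy--Schwarz inequality, \eqref{F_k}, (i) and
$\kappa[\nabla_xA]\le\gamma_0$.
\end{proof}

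\subsection{$H^l$-energy estimates}

Let $K=iA(t,x,D_x)+B(t)$. Here $B(t)$ is the operator with a symbol $B(t,x,\xi)$
that is smooth in $x$. We assume that the operators $\p_x^\beta B(t)$, obtained by
differentiating the symbol, are bounded on $L^2$ and norm continuous in $t$. Put
\begin{gather*}
\gamma=\gamma_0+\kappa\|B\|,\qquad
z_l=\sum_{2\le|\beta|\le l}[\p_x^\beta A]
+\sum_{1\le|\beta|\le l}\|\p_x^\beta B\|,\\
\Gamma=\int_J\gamma\,dt,\qquad X=\int_J[\nabla_xA]\,dt,\qquad
Z_l=\int_Jz_l\,dt.
\end{gather*}
Note that $\kappa X\le\kappa\rho X\le\Gamma$.

\begin{theorem}\label{theo_energy}
Let $A$ be of type $(M,\delta,\kappa)$ and let $u\in\mathcal C^1(J,H^\infty)$ solve
$\p_tu=Ku+f$. Then
\begin{equation}\label{est_0}
\sup_J\|u(t)\|\le C\kappa\,e^{C\Gamma}\Bigl(\|u(0)\|+\int_J\|f\|\,dt\Bigr),
\end{equation}
and for every $l\in\N$,
\begin{equation}\label{est_l}
\sup_J\|u(t)\|_l\le C_l\kappa(1+\kappa Z_l)^l\,e^{C\Gamma+C_l\kappa X}
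\Bigl(\|u(0)\|_l+\int_J\|f\|_l\,dt\Bigr).
\end{equation}
The constant $C$ in the exponent does not depend on $l$.
\end{theorem}

\begin{proof}
Proposition \ref{prop_symm}, with $f$ replaced by $Bu+f$, gives
$|E'|\le C\gamma E+C\kappa\|f\|E^{1/2}$. Gronwall's lemma yields \eqref{est_0}.

For \eqref{est_l}, put $\vartheta=(1+\kappa Z_l)^{-1}$ and
\[
\mathcal E=\sum_{|\alpha|\le l}\vartheta^{2|\alpha|}
\bigl(S(t)\p_x^\alpha u,\p_x^\alpha u\bigr).
\]
We have $\p_t\p_x^\alpha u=K\p_x^\alpha u+\p_x^\alpha f+h_\alpha$, where
\[
h_\alpha=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta
\bigl(i(\p_x^\beta A)(t,x,D_x)+\p_x^\beta B\bigr)\p_x^{\alpha-\beta}u.
\]
By \eqref{bounded}, the terms containing a first derivative of $A$ are controlled
by derivatives of $u$ of order $|\alpha|$. All other terms are controlled by
derivatives of lower order. Hence
$\vartheta^{|\alpha|}\|h_\alpha\|\le
C_l([\nabla_xA]+\vartheta z_l)\mathcal E^{1/2}$, and Proposition \ref{prop_symm}
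gives
\[
|\mathcal E'|\le\bigl(C\gamma+C_l\kappa[\nabla_xA]+C_l\kappa\vartheta z_l\bigr)
\mathcal E+C_l\kappa\|f\|_l\,\mathcal E^{1/2}.
\]
Now $\kappa\vartheta Z_l\le1$, $\|u\|_l\le C_l\vartheta^{-l}\mathcal E^{1/2}$ and
$\mathcal E(0)^{1/2}\le C_l\kappa\|u(0)\|_l$. The claim follows from Gronwall's
lemma.
\end{proof}

\section{The Cauchy problem for a first order system}

We return to \eqref{CP}. Our first hypothesis holds for every classical
generalised symbol in the sense of \cite{GO}.
\begin{itemize}
\item[(h1)] The symbol of $K$ has a representative
$K_\eps=K_{1,\eps}+K_{0,\eps}$, where $(K_{j,\eps})_\eps$ is moderate in
$\Cinf([-T,T],S^j)$ for $j=0,1$, and $K_{1,\eps}$ is homogeneous of degree one for
$|\xi|\ge1$.
\end{itemize}
Let $A_\eps$ be the homogeneous symbol that equals $-iK_{1,\eps}$ for $|\xi|\ge1$,
and put
\[
B_\eps(t)=K_\eps(t,x,D_x)-iA_\eps(t,x,D_x).
\]
For a differential system, $B_\eps$ is just the zero order coefficient. In general
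its symbol is $K_{0,\eps}+\chi K_{1,\eps}-i\chi A_\eps$, where $\chi(\xi)\in\Cinfc$
equals one on the unit ball. By \eqref{bounded} and the $L^2$-boundedness of
operators of order zero, each $\|\p_x^\beta B_\eps\|$ is controlled by finitely
many seminorms of $K_{0,\eps}$ and $K_{1,\eps}$. The remaining hypotheses are:
\begin{itemize}
\item[(h2)] for small $\eps$, the symbol $A_\eps$ is of type
$(M_\eps,\delta_\eps,\kappa_\eps)$, with $M_\eps$ moderate and $\delta_\eps$
strictly nonzero;
\item[(h3)] condition \eqref{main_cond} holds, that is,
$\Gamma_\eps=O(\log(1/\eps))$ with $J=[-T,T]$.
\end{itemize}

\begin{theorem}\label{theo_CP}
Assume {\rm(h1)--(h3)}.
\begin{itemize}
\item[(i)] For all $f\in\G_{2,2}(\Omega_T)^m$ and $g\in\G_{2,2}(\R^n)^m$, problem
\eqref{CP} has a unique solution $u\in\G_{2,2}(\Omega_T)^m$.
\item[(ii)] Suppose also that $(K_{0,\eps})_\eps$ and $(K_{1,\eps})_\eps$ are of
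slow scale and that
\begin{equation}\label{reg_cond}
X_\eps=\int_{-T}^T[\nabla_xA_\eps]\,dt=o(\log(1/\eps)).
\end{equation}
If $f$ and $g$ are regular, then $u\in\G^\infty_{2,2}(\Omega_T)^m$.
\end{itemize}
\end{theorem}

\begin{proof}
Decreasing $\kappa_\eps$ if necessary, we may assume \eqref{kappa}. In particular
$\kappa_\eps$ is moderate. For fixed small $\eps$, the matrix $\sum P_j^*P_j$, cut
off near $\xi=0$, is a smooth symmetriser of order zero. So the classical problem
with data $f_\eps,g_\eps$ has a unique solution
$u_\eps\in\Cinf([-T,T],H^\infty)$; see \cite[Chapter IV]{Ta}.

(i) By (h1), $Z_{l,\eps}$ is moderate. By (h3) and
$\kappa_\eps X_\eps\le\Gamma_\eps$, the exponential in \eqref{est_l} is moderate
for each $l$. Hence $\sup_t\|u_\eps(t)\|_l$ is moderate. Differentiating the
equation in $t$ gives the same for all time derivatives, so $(u_\eps)_\eps$
defines a solution. The difference of representatives of two solutions solves the
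problem with negligible data. The same estimates show that it is negligible.

(ii) We claim that, for each $l$, the nets $e^{C_l\kappa_\eps X_\eps}$ and
$\kappa_\eps Z_{l,\eps}$ are of slow scale. By \eqref{kappa} we have
$\kappa^m\le(2\kappa\rho)^{m-1}$, and therefore
\[
\kappa_\eps X_\eps\le(2\kappa_\eps\rho_\eps X_\eps)^{1-1/m}X_\eps^{1/m}
\le(2\Gamma_\eps)^{1-1/m}X_\eps^{1/m}=o(\log(1/\eps)).
\]
This proves the claim for the first net. For the second, fix $\eta>0$ and an
integer $L>l$. Apply \eqref{interp} with $R=\eps^\eta$ to the functions
\[
x\mapsto\p_\xi^\alpha\p_{x_\nu}A_\eps(t,x,\xi),\qquad
z\mapsto\bigl(B_\eps(t,\cdot+z,D)v,v'\bigr),
\]
where $|\alpha|\le N$, $|\xi|=1$ and $\|v\|=\|v'\|=1$. Translation does not change
operator norms, so after integration in $t$ we find
\[
\kappa_\eps Z_{l,\eps}\le C_L\eps^{-\eta l}\Gamma_\eps
+\kappa_\eps\eps^{\eta(L-l)}\sigma_\eps,
\]
with a slow scale net $\sigma_\eps$ depending on $L$. The last term is bounded if
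$L$ is large. Since $\eta$ is arbitrary, the claim follows.

The remaining factor $\kappa_\eps e^{C\Gamma_\eps}$ in \eqref{est_l} is moderate
and independent of $l$. Thus $\sup_t\|u_\eps(t)\|_l=O(\eps^{-q})$ with $q$
independent of $l$. By the equation, each time derivative is estimated by spatial
derivatives of $u_\eps$ and derivatives of $f_\eps$, multiplied by slow scale
nets. Hence $u$ is regular.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 3.1]{GO}, one can choose $M_\eps$,
$\delta_\eps$ and $\kappa_\eps$ so that $\Gamma_\eps=O(\log^p(1/\eps))$ for every
$p>0$. That theorem, including its regularity assertion, is therefore a special
case of Theorem \ref{theo_CP}.
\end{remark}

\section{Optimality of the scale}\label{sec_opt}

In this section $m\ge2$. We consider differential systems in one space dimension,
\begin{equation}\label{sys_1D}
\p_tu=a(t,x)\p_xu+B(t,x)u+f,\qquad u|_{t=0}=g,
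\end{equation}
with coefficients in $\G_{\rm b}([-T,T]\times\R)$. Thus $A=a\xi$ and
$[A]=\sup_x|a|$.

\begin{theorem}\label{theo_opt}
There is a constant $C_0=C_0(m)\ge1$ with the following property. Let
$M_\eps,\delta_\eps,\kappa_\eps$ and $L^t_\eps,L^x_\eps,L^0_\eps\ge0$ be moderate
nets, with $\delta_\eps$ strictly nonzero and
\[
0<\delta_\eps\le M_\eps,\qquad1\le\kappa_\eps\le(M_\eps/\delta_\eps)^{m-1}.
\]
Let $\mathcal K$ be the class of systems \eqref{sys_1D} having a representative
that is strictly hyperbolic, is of type
$(C_0M_\eps,\delta_\eps/C_0,C_0\kappa_\eps)$, and satisfies
\[
|\p_ta_\eps|\le L^t_\eps,\qquad|\p_xa_\eps|\le L^x_\eps,\qquad
|B_\eps|\le L^0_\eps.
\]
Then the following statements are equivalent.
\begin{itemize}
\item[(i)] $\kappa_\eps\delta_\eps^{-1}
(L^t_\eps+M_\eps L^x_\eps+\delta_\eps L^0_\eps)=O(\log(1/\eps))$.
\item[(ii)] Every system in $\mathcal K$ is uniquely solvable in
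$\G_{2,2}(\Omega_T)^m$ for all data in $\G_{2,2}$.
\item[(iii)] Every system in $\mathcal K$ has at least one solution in
$\G_{2,2}(\Omega_T)^m$ for $f=0$ and each $g\in\G_{2,2}(\R)^m$.
\end{itemize}
\end{theorem}

The examples come from two ordinary differential equations that do not depend on
$\eps$. Let $\mu_1=0$, $\mu_2=1$ and $\mu_j=2j-3$ for $3\le j\le m$, and put
$p(\zeta)=\prod_j(\zeta-\mu_j)$. Let $b_0$ be the companion matrix of $p$, with
ones on the superdiagonal and the coefficients in the last row. Let $H$ be the
matrix whose only nonzero entry is a $1$ in position $(m,1)$. The matrix
\[
b(s)=b_0+\sigma\cos(s)\,H
\]
has characteristic polynomial $p-\sigma\cos s$.

\begin{lemma}\label{lem_ode}
For sufficiently small $\sigma\in(0,1)$, the eigenvalues of $b(s)$ are real and lie
within $1/4$ of $\mu_1,\dots,\mu_m$ respectively, and each of the equations
\[
W'=ib(s)W,\qquad W'=(ib_0+\sigma H)W
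\]
has a solution $W(s)=e^{\lambda s}V(s)$ with $\Re\lambda>0$ and with $V$ periodic
and nowhere zero.
\end{lemma}

\begin{proof}
The first assertion holds because $p$ has simple real roots. The eigenvectors
$r_j=(1,\mu_j,\dots,\mu_j^{m-1})^T$ of $b_0$ satisfy
$\sum_jr_j/p'(\mu_j)=(0,\dots,0,1)^T$. In this basis,
$b_0=\diag(\mu_j)$ and $H_{jh}=1/p'(\mu_j)$.

The matrix $ib_0+\sigma H$ therefore has an eigenvalue
$i\mu_m+\sigma/p'(\mu_m)+O(\sigma^2)$. Its real part is positive, since
$p'(\mu_m)>0$. This settles the second equation.

Since $e^{2\pi ib_0}=I$, the monodromy matrix of the first equation over
$[0,2\pi]$ is $I+i\pi\sigma\widetilde H+O(\sigma^2)$, where
\[
\widetilde H_{jh}=\frac1{\pi p'(\mu_j)}\int_0^{2\pi}
\cos(s)\,e^{is(\mu_h-\mu_j)}\,ds.
\]
The only nonzero entries are $\widetilde H_{12}=1/p'(0)$ and
$\widetilde H_{21}=1/p'(1)$, and they have opposite signs. So $i\pi\widetilde H$
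has a real eigenvalue $c>0$. The monodromy matrix then has an eigenvalue
$1+c\sigma+o(\sigma)$, whose modulus exceeds one. Take $W$ to be the corresponding
Floquet solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_opt}]
Theorem \ref{theo_CP} shows that (i) implies (ii), and (ii) implies (iii). Suppose
that (i) fails. We omit the index $\eps$ where possible. Fix $\sigma$ as in Lemma
\ref{lem_ode} and put
\[
d=\kappa^{-1/(m-1)}\in[\delta/M,1],\qquad\Delta=\diag(1,d,\dots,d^{m-1}),
\]
\[
\mathbf a(s)=\delta\Delta b(s)\Delta^{-1},\qquad
\mathbf a_0=\delta\Delta b_0\Delta^{-1}.
\]
The superdiagonal entries of $\mathbf a$ equal $\delta/d\le M$, and the other
entries are bounded by $C\delta$. Its eigenvalues have modulus at most $2m\delta$
and mutual distance at least $\delta/2$. Its eigenprojections have norm at most
$C|\Delta||\Delta^{-1}|=C\kappa$. The same is true of $\mathbf a_0$. Finally,
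$\Delta H\Delta^{-1}=\kappa^{-1}H$, so that $|\mathbf a'|\le\delta/\kappa$.

\emph{Step 1: three systems.} Let $\omega\ge0$ be a moderate net. Choose
$c_0=c_0(m)>0$ such that $c_0|\mathbf a|\le M/4$. Consider
\begin{align*}
\text{(I)}\quad&\p_tu=\mathbf a(\omega t)\,\p_xu,\\
\text{(II)}\quad&\p_tu=-M\bigl(I+c_0M^{-1}\mathbf a(\omega x/M)\bigr)^{-1}\p_xu,\\
\text{(III)}\quad&\p_tu=\mathbf a_0\,\p_xu+\sigma\omega\kappa^{-1}Hu.
\end{align*}
For a suitable $C_0(m)$, all three are strictly hyperbolic and of type
$(C_0M,\delta/C_0,C_0\kappa)$. In each of them, two of the quantities
$\p_ta,\p_xa,B$ vanish. The third satisfies, respectively,
\[
|\p_ta|\le C_0\frac{\omega\delta}\kappa,\qquad
|\p_xa|\le C_0\frac{\omega\delta}{\kappa M},\qquad
|B|\le C_0\frac\omega\kappa.
\]
In particular $\gamma\le C\omega$ in all cases. One of the three terms in (i) is
not $O(\log(1/\eps))$. Let $\omega$ be that term divided by $C_0$. Then the
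corresponding system belongs to $\mathcal K$, and
$\omega_\eps/\log(1/\eps)\to\infty$ along a sequence $\eps\to0$.

\emph{Step 2: growing solutions.} Take $W$ from the first equation of Lemma
\ref{lem_ode} in cases (I) and (II), and from the second in case (III). Direct
substitution shows that
\begin{align*}
U&=e^{i\omega x/\delta}\Delta W(\omega t)&&\text{solves (I) and (III),}\\
U&=e^{i\tau(x/M-t)}\Delta W(\omega x/M),\quad\tau=\frac{\omega M}{c_0\delta},
&&\text{solves (II).}
\end{align*}
In cases (I) and (III), put $g_\eps=\chi(x/M)U(0,x)$, where $\chi\in\Cinfc(\R)$
equals one on $|s|\le2mT+1$. In case (II), put $g_\eps=\chi_0(\omega x/M)U(0,x)$,
where the smooth function $\chi_0$ equals one for $s\le0$ and zero for $s\ge1$. If
$\omega_\eps<1$, put $g_\eps=0$ instead. The net $(g_\eps)_\eps$ is moderate in
$H^\infty(\R)$. In case (II) this uses the exponential decay of $W$ and its
derivatives as $s\to-\infty$.

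Let $u_\eps$ be the classical solution with datum $g_\eps$, and let
$\omega_\eps\ge1$. In cases (I) and (III), the characteristic speeds have modulus
at most $2mM$, so $u_\eps(t,0)=U(t,0)$ for $0\le t\le T$. In case (II), all
characteristics move to the right with speed at least $4M/5$, so
$u_\eps(t,Mt/2)=U(t,Mt/2)$. Since $|\Delta W|\ge\kappa^{-1}|W|$, there is a
constant $c=c(m)>0$ such that, in all cases,
\begin{equation}\label{growth}
\|u_\eps(t)\|_1\ge\sup_x|u_\eps(t,x)|\ge c\kappa_\eps^{-1}e^{c\omega_\eps t},
\qquad0\le t\le T.
\end{equation}

\emph{Step 3: nonexistence.} Suppose that $(\tilde u_\eps)_\eps$ represents a
generalised solution with $f=0$ and initial value $[(g_\eps)_\eps]$. Then
$\tilde u_\eps-u_\eps$ solves the system with negligible data. Fix $q>0$ and put
\[
t_\eps=q\log(1/\eps)/\omega_\eps.
\]
For small $\eps$ in the sequence from Step 1, we have $t_\eps\le T$. On
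$J=[0,t_\eps]$ we have $\Gamma\le Cq\log(1/\eps)$, so the constant in
\eqref{est_l} with $l=1$ is moderate. Hence
$\|\tilde u_\eps(t_\eps)-u_\eps(t_\eps)\|_1\le1$ for small $\eps$ in the sequence.
By \eqref{growth},
\[
\sup_t\|\tilde u_\eps(t)\|_1\ge c\kappa_\eps^{-1}\eps^{-cq}-1
\]
for these $\eps$. As $q$ is arbitrary, this contradicts the moderateness of
$(\tilde u_\eps)_\eps$. Thus (iii) fails.
\end{proof}

\begin{remark}
Condition \eqref{main_cond} is also sharp in every dimension $n\ge2$, for
differential systems of larger size with constant multiplicities. In (I) and
(III), add $3mMI$ to the coefficient $a$; this only translates the solutions. In
all three cases the eigenvalues of $a$ then have one sign and modulus at least
$4M/5$. Let $\Sigma_1,\dots,\Sigma_n$ be anticommuting Hermitian matrices with
$\Sigma_\nu^2=I$, and let $e$ be a unit vector with $\Sigma_1e=e$. The symbol
$a(t,x_1)\otimes\sum_\nu\xi_\nu\Sigma_\nu$ is of type $(CM,\delta/C,C\kappa)$, and
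we take $B\otimes I$ as zero order term. For $0\ne\chi\in\Cinfc(\R^{n-1})$, the
function
\[
R^{(1-n)/2}\chi(x'/R)\,u_\eps(t,x_1)\otimes e,\qquad x=(x_1,x'),
\]
solves this system up to an error that tends to zero in
$\mathcal C([-T,T],H^1)$ as $R\to\infty$. Choose $R=R_\eps\ge1$ so that the error
is at most $e^{-1/\eps}$. The data are still moderate and the lower bound
\eqref{growth} for the $H^1$-norm persists, so Step 3 applies.
\end{remark}

The condition for regularity is sharp as well.

\begin{proposition}
Let $\omega_\eps\ge0$ be $O(\log(1/\eps))$ but not $o(\log(1/\eps))$. The system
\[
\p_tu=\bigl(\diag(0,1,\dots,m-1)+\sin(\omega_\eps x)I\bigr)\p_xu
\]
has slow scale coefficients and satisfies {\rm(h1)--(h3)}, with
$X_\eps=2T\omega_\eps$. For some initial datum in $\Cinfc(\R)^m$, independent of
$\eps$, its solution is not regular.
\end{proposition}

\begin{proof}
The hypotheses hold with $M=m$ and $\delta=\kappa=1$. Choose $g$ with $g_1'(0)=1$.
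The first component of the solution is $u_{1,\eps}=g_1(Y_\eps(t,x))$, where
$\p_tY_\eps=\sin(\omega_\eps Y_\eps)$ and $Y_\eps(0,x)=x$. It is bounded uniformly
in $\eps$, and $\p_xu_{1,\eps}(T,0)=e^{\omega_\eps T}$. Apply \eqref{interp} with
$R$ a large multiple of $e^{-\omega_\eps T}$. For every $l\ge1$ we obtain
$\sup_x|\p_x^lu_{1,\eps}(T,x)|\ge c_le^{l\omega_\eps T}$ with $c_l>0$. Along a
sequence on which $\omega_\eps\ge c\log(1/\eps)$, this is at least
$c_l\eps^{-clT}$.
\end{proof}

\section{Higher order hyperbolic equations}

Let $m\ge2$, write $D=-i\p$, and consider
\begin{equation}\label{CP_m}
\begin{gathered}
D_t^mu=\sum_{j<m,\ j+|\alpha|\le m}a_{j\alpha}(t,x)D_t^jD_x^\alpha u+f,\\
D_t^ju|_{t=0}=g_j,\qquad0\le j<m,
\end{gathered}
\end{equation}
with coefficients in $\G_{\rm b}([-T,T]\times\R^n)$. Assume that, for some choice
of representatives, the principal coefficients are bounded by a moderate net
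$M_\eps\ge1$. Assume also that the characteristic roots are real and have mutual
distance at least $\delta_\eps|\xi|$, where $\delta_\eps\le1$ is strictly nonzero.
Put $\rho_\eps=M_\eps/\delta_\eps$, and write $L^1L^\infty$ for
$L^1((-T,T),L^\infty(\R^n))$.

\begin{theorem}\label{theo_CP_m}
Suppose that the nets
\begin{align*}
&\rho_\eps^m\|\nabla_{t,x}a_{j\alpha,\eps}\|_{L^1L^\infty},
&&j+|\alpha|=m,\\
&M_\eps^{l-1}\rho_\eps^{(m-1)l}\|a_{j\alpha,\eps}\|_{L^1L^\infty},
&&j+|\alpha|=m-l,\quad l\ge1,
\end{align*}
are $O(\log(1/\eps))$. Then \eqref{CP_m} has a unique solution in
$\G_{2,2}(\Omega_T)$ for all data in $\G_{2,2}$.

Suppose in addition that the coefficients and $\rho_\eps$ are of slow scale, and
that $\|\nabla_xa_{j\alpha,\eps}\|_{L^1L^\infty}=o(\log(1/\eps))$ for
$j+|\alpha|=m$. Then regular data give a regular solution.
\end{theorem}

\begin{proof}
Put $\theta=(M\rho^{m-1})^{-1}$ and $\Lambda(\xi)=(\theta^2+|\xi|^2)^{1/2}$. The
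net $\theta$ is strictly nonzero, so $\Lambda(D_x)$ is an automorphism of
$\G_{2,2}$ and of $\G^\infty_{2,2}$. In the unknowns
$u_j=D_t^{j-1}\Lambda^{m-j}u$, problem \eqref{CP_m} is equivalent to the Cauchy
problem for
\[
D_tu_j=\Lambda u_{j+1}\quad(j<m),\qquad
D_tu_m=\sum_{j,\alpha}a_{j\alpha}D_x^\alpha\Lambda^{j+1-m}u_{j+1}+f.
\]
This system satisfies (h1). Its homogeneous symbol $A$ is obtained by dropping the
lower order coefficients and replacing $\Lambda$ by $|\xi|$. The eigenvalues of
$A$ are the characteristic roots, so $A$ is of type $(CM,\delta,C\rho^{m-1})$.

We have $0\le\Lambda-|\xi|\le\theta$, and
\begin{align*}
|\xi^\alpha|\,\bigl|\Lambda^{j+1-m}-|\xi|^{j+1-m}\bigr|&\le C\theta
&&\text{if }j+|\alpha|=m,\\
|\xi^\alpha|\,\Lambda^{j+1-m}&\le\theta^{1-l}
&&\text{if }j+|\alpha|=m-l,\ l\ge1.
\end{align*}
Consequently,
\[
\rho^{m-1}\|B\|\le C+C\sum_{l\ge1}M^{l-1}\rho^{(m-1)l}
\sum_{j+|\alpha|=m-l}\|a_{j\alpha}(t)\|_{L^\infty}.
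\]
Since $M\ge1$, we also have $\rho^{m-1}/\delta\le\rho^m$, and (h3) follows. Under
the additional assumptions, $1/\theta$ and the symbol of the system are of slow
scale, and \eqref{reg_cond} holds. Now apply Theorem \ref{theo_CP}.
\end{proof}

\begin{remark}
This theorem contains \cite[Theorem 4.2]{GO}. The powers $\delta^{-m}$ for the
principal part and $\delta^{1-m}$ for the terms of order $m-1$ are optimal.
Indeed, for $M=1$ and $\kappa=\delta^{1-m}$, the matrices $\mathbf a$ and
$\mathbf a_0$ of Section \ref{sec_opt} are companion matrices. Systems (I) and
(III) are then satisfied by $u_j=\p_t^{j-1}\p_x^{m-j}v$ whenever $v$ solves the
corresponding scalar equation. For the data
$\p_t^{j-1}v|_{t=0}=(i\omega/\delta)^{j-m}g_j$, the vector $u(0)$ agrees with
$U(0)$ where the cut-off equals one, so Steps 2 and 3 apply. We do not claim
optimality for the terms of order at most $m-2$.
\end{remark}

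\section{Applications}

Since no restriction beyond moderateness is placed on higher derivatives, some
non-smooth coefficients can be regularised at the scale $\eps$ itself. Let $\phi$
be a real Schwartz function on $\R^{1+n}$ with integral one, and put
$\phi_\eps=\eps^{-1-n}\phi(\cdot/\eps)$. A bounded function $a$ is
\emph{log-Lipschitz} if $|a(z+h)-a(z)|\le C|h|\log(1/|h|)$ for $|h|\le1/2$. In
this section constants may depend on the coefficients and on $\phi$.

\begin{corollary}
In each of the following cases, regularise the coefficients by convolution with
$\phi_\eps$. Then the Cauchy problem is uniquely solvable in $\G_{2,2}(\Omega_T)$
for every $T>0$.
\begin{itemize}
\item[(i)] The system $\p_tu=\sum_\nu A_\nu(t,x)\p_{x_\nu}u+B(t,x)u+f$, where $B$ is
bounded and measurable, the $A_\nu$ are real log-Lipschitz matrices, and
$\sum A_\nu\xi_\nu$ has $m$ real eigenvalues with mutual distance at least
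$\delta_0|\xi|$ for some $\delta_0>0$.
\item[(ii)] The equation $\p_t^2u=\sum_{j,h}a_{jh}(t,x)\p_{x_j}\p_{x_h}u+f$, where
$\phi\ge0$ and the real matrix $a=(a_{jh})$ is bounded, uniformly positive
definite, log-Lipschitz in $x$ uniformly in $t$, and satisfies
\[
\int_\R\|a(t+s,\cdot)-a(t,\cdot)\|_{L^\infty}\,dt\le C|s|\log(1/|s|),
\qquad|s|\le1/2.
\]
In particular, jumps in time are allowed.
\end{itemize}
\end{corollary}

\begin{proof}
The first derivatives of $\phi$ have integral zero. So in both cases the first
derivatives of the regularised principal coefficients are $O(\log(1/\eps))$ in
$L^1L^\infty$. The nets $M_\eps$ and $1/\delta_\eps$ can be taken bounded. In case
(i), this is because the $A_{\nu,\eps}$ are real and converge uniformly, and simple
real eigenvalues remain real and simple under small real perturbations. In case
(ii), convolution with $\phi_\eps\ge0$ preserves the bounds of the quadratic form.
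Apply Theorems \ref{theo_CP} and \ref{theo_CP_m}.
\end{proof}

For coefficients that are only bounded, a mollifier of width $1/\log(1/\eps)$ gives
(h3), provided that the regularised systems are of a fixed type
$(M,\delta,\kappa)$. The hypotheses of \cite{GO} require the inverse width to grow
more slowly than every positive power of $\log(1/\eps)$.

\appendix
\section{Appendix: commutators and weighted multipliers}

We use the Coifman--Meyer form of Calder\'on's commutator theorem \cite{CM}; see
also \cite[Chapter VII, \S3.5]{St}. If $\sigma(\xi)$ ranges over a bounded subset
of $S^1$ and $a$ is Lipschitz, then the commutator $[\sigma(D),a]$ has norm at most
a constant times $\|\nabla a\|_{L^\infty}$ on $L^2$.

\begin{proof}[Proof of Lemma \ref{lem_comm}]
We can write $e_q(D)u=\sum_\nu\p_\nu g_{q\nu}$ with $\|g_{q\nu}\|\le\|u\|$. By
\eqref{expansion} and Minkowski's inequality, it is enough to prove
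\begin{equation}\label{square}
\sum_k\|[\varphi_k(D),a]\p_\nu g\|^2\le C\|\nabla a\|_{L^\infty}^2\|g\|^2
\end{equation}
for a scalar function $a(x)$ and $g\in H^1$. We may restrict the sum to finitely
many $k$. As \eqref{square} is invariant under dyadic dilations, we may also assume
that all these $k$ are positive. The symbols $\sigma=\sum_k\pm\varphi_k$ then form
a bounded subset of $S^0$, and
\[
[\sigma(D),a]\p_\nu g=[\sigma(D)\p_\nu,a]g-\sigma(D)\bigl((\p_\nu a)g\bigr).
\]
By the commutator theorem, the norm of this function is at most
$C\|\nabla a\|_{L^\infty}\|g\|$. Averaging its square over all choices of signs
gives \eqref{square}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_weight}]
After a translation and a dilation we may assume $x=0$ and $\mu=1$. We normalise
$|b|_1\le1$.

(i) The norm $\|v\|_{(0)}$ is equivalent to the norm of $\hat v$ in $H^{-n-2}$.
Multiplication by $b^*$ is bounded on $H^{n+2}$, so multiplication by $b$ is
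bounded on the dual space.

(ii) Choose $\chi\in\Cinfc(\R^n)$ with $\sum_{q\in\Z^n}\chi(\cdot-q)=1$, and put
$b_q=b\,\chi(\cdot-q)$. Only finitely many $b_q$ are nonzero. Integration by parts
gives $|\check b_q(z)|\le C\lara z^{-N_0}$ uniformly in $q$. By Peetre's inequality,
for $0\le\theta\le1$,
\[
w(-\theta y-(1-\theta)y')\le C\,w(-y)^{1/2}w(-y')^{1/2}\lara{y-y'}^{2n+4}.
\]
Since $N_0-(2n+4)=n+1$, Young's inequality yields
\begin{equation}\label{piece}
|Q_0[b_q](v,v')|\le C\|v\|_{(0)}\|v'\|_{(0)}.
\end{equation}

To sum over $q$, insert the Fourier representation of $w$. It expresses
$Q_0[b_q](v,v')$ as an integral of the forms
\[
\bigl(e^{-i\theta\eta\cdot y}\,b_q(D)\,e^{-i(1-\theta)\eta\cdot y}v,\ v'\bigr),
\qquad|\eta|\le1,\quad0\le\theta\le1.
\]
These forms depend only on the values of $\hat v$ and $\hat v'$ within distance one
of the support of $b_q$. Take $\tilde\chi\in\Cinfc$ equal to one within distance
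two of the support of $\chi$, and put $\Pi_q=\tilde\chi(D-q)$. Then
$Q_0[b_q](v,v')=Q_0[b_q](\Pi_qv,\Pi_qv')$, and \eqref{piece} gives
\[
|Q_0[b](v,v')|\le C\Bigl(\sum_q\|\Pi_qv\|_{(0)}^2\Bigr)^{1/2}
\Bigl(\sum_q\|\Pi_qv'\|_{(0)}^2\Bigr)^{1/2}.
\]
Every finite sum $\sum_q\pm\tilde\chi(\cdot-q)$ has $|\cdot|_1$-norm at most $C$.
Applying (i) to these sums and averaging over the signs, we get
$\sum_q\|\Pi_qv\|_{(0)}^2\le C\|v\|_{(0)}^2$. The same holds for $v'$, and (ii)
follows.
\end{proof}

\end{document}
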